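\documentclass[10pt,draftclsnofoot]{IEEEtran}
\onecolumn
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}
\title{A Short Proof of the Single-Letter Upper Bound on the Feedback Capacity of Unifilar Finite-State Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given for the $Q$-graph bound of Sabag, Permuter and Pfister, $C_{\text{fb}}\leq\sup I(X,S;Y|Q)$, on the feedback capacity of unifilar finite-state channels. The proof is the usual time-sharing converse with one added letter. The distribution of this letter solves a linear equation, which makes the time-shared distribution exactly stationary and strictly positive. The time-shared distribution is therefore itself a candidate in the supremum, and no dynamic programming, compactness or approximation argument is needed. The proof also shows that the aperiodicity assumption can be dropped, and that the bound holds at every blocklength up to an additive constant.
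\end{abstract}

\section{Introduction}\label{sec:intro}
Finite-state channels (FSCs) describe links whose statistics depend on the past through a state with finitely many values. Such a channel is unifilar when the input, the output and the current state determine the next state. For a strongly connected unifilar FSC with a known initial state, Permuter, Cuff, Van Roy and Weissman \cite{PCVW} obtained the multi-letter formula
\begin{align}\label{eq:multi}
C_{\text{fb}}=\lim_{N\to\infty}\ \sup_{\{p(x_t|s_{t-1},y^{t-1})\}_{t=1}^N}\frac1N\sum_{i=1}^N I(X_i,S_{i-1};Y_i|Y^{i-1}).
\end{align}
Sabag, Permuter and Pfister \cite{SPP,SPPjournal} bounded it by a single-letter expression. They summarize the past outputs by a node $Q$ of a finite graph, and show that
\begin{align}\label{eq:intro_bound}
C_{\text{fb}}\leq\sup_{P_{X|S,Q}\in\mathcal P_\pi}I(X,S;Y|Q).
\end{align}
Here $\mathcal P_\pi$ consists of the inputs under which $(S,Q)$ has a unique stationary distribution, and the mutual information is evaluated at that distribution. The bound was later written as a convex program, with stationarity as a linear constraint \cite{SHP}. A related dual bound, based on test distributions and Markov decision processes, appears in \cite{dual}, and the subject is surveyed in \cite{survey}.

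The difficulty in \eqref{eq:intro_bound} is that a code need not be stationary. In \cite{SPP}, it is handled by a dynamic program (DP) on a probability simplex. The existence of an optimal stationary policy is derived from a vanishing-discount theorem, whose hypotheses are checked through convergence estimates for periodic Markov chains.

A shorter known route is to average the distributions of the $N$ channel uses. This is the state-action frequency method of Markov decision theory \cite{Derman,MT}. As I recall, it is used for feedback converses in \cite{NOST} and in the journal version \cite{SPPjournal}, although I have not been able to recheck those two proofs. It leaves two things to do. First, the average is stationary only up to an error of order $1/N$, so one passes to a limit by compactness and continuity. Second, the limiting input may have several closed classes, so a further argument is needed to get back to $\mathcal P_\pi$.

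This paper keeps the averaging and removes both of these steps. To the $N$ uses of the channel we add one fictitious use, with a weight $K$ that does not depend on $N$. Its input is uniform, and its pair $(S,Q)$ has a strictly positive distribution $r$ that satisfies
\begin{align}\label{eq:intro_poisson}
K(r-rT)=P_{S_N,Q_N}-P_{S_0,Q_0},
\end{align}
where $T$ is the transition matrix under uniform inputs. The right-hand side is precisely the amount by which the code fails to be stationary, so the added use cancels it. The same use gives every input symbol a positive probability, which places the input in $\mathcal P_\pi$. Finally, it can be included in the converse because mutual information is nonnegative.

Equation \eqref{eq:intro_poisson} is a Poisson equation. Its solvability is classical \cite{KS}, and it is also familiar as the balance identity for occupation measures of stopped chains \cite{Pitman}. The inequality $H(Y_i|Y^{i-1})\leq H(Y_i|Q_{i-1})$ is the starting point of \cite{SPP}, and time sharing is standard. The contribution here is the added letter, which I have not seen used for this bound.

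Section \ref{sec:prelim} fixes the setting, and Section \ref{sec:main} states the theorem. Two small examples are given in Section \ref{sec:examples}. The complete proof is in Section \ref{sec:proof}, and Section \ref{sec:conclusions} concludes.

\section{Notation and Preliminaries}\label{sec:prelim}
All alphabets are finite, and logarithms are to base $2$. We write $Y^i=(Y_1,\dots,Y_i)$, and $H_2(\cdot)$ for the binary entropy. The probability mass function (PMF) $P_Z$ of a random variable $Z$ is treated as a row vector.

\subsection{Unifilar state channels}
A \textit{unifilar FSC} is given by a kernel $W(y|x,s)$ and a state update $s_i=f(s_{i-1},x_i,y_i)$. The initial state $s_0$ is fixed and known at both ends. An input process is \textit{causal} if each $X_i$ is chosen, possibly at random, from a message $M$ and the past inputs and outputs. The outputs obey
\begin{align}\label{eq:channel}
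p(y_i|m,x^i,y^{i-1},s_0,\dots,s_{i-1})=W(y_i|x_i,s_{i-1}).
\end{align}
This covers feedback codes, as well as the inputs in \eqref{eq:multi}, for which $M$ is constant. The feedback capacity $C_{\text{fb}}$ is the supremum of the rates of feedback codes whose average error probability tends to zero.

\subsection{Directed graphs}
A \textit{closed class} of a directed graph is a nonempty set of nodes that can all reach one another and that no edge leaves. We need one textbook fact \cite[Ch.~1]{LPW}: if the graph of a finite Markov chain has a single closed class, then the chain has exactly one stationary distribution, and this distribution is positive on the class and zero elsewhere.

\subsection{$Q$-contexts mapping}
The following definitions are those of \cite{SPP}. A \textit{$Q$-graph} is a finite set $\mathcal Q$ with a map $g:\mathcal Q\times\mathcal Y\to\mathcal Q$. Starting from $Q_0=q_0$, the contexts are $Q_i=g(Q_{i-1},Y_i)$, so $Q_i$ is a function of $Y^i$. We abbreviate
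\begin{align*}
z=(s,q),\qquad F(z,x,y)=\big(f(s,x,y),\,g(q,y)\big).
\end{align*}
The \textit{$(S,Q)$-graph} has an edge $z\to F(z,x,y)$, labelled $(x,y)$, whenever $W(y|x,s)>0$.

Let $\mathcal C$ be a closed class of this graph. As in \cite{SPP}, we take $\mathcal C$ to be the only one. If there are several, the graph is restricted to $\mathcal C$, and each class gives its own bound.

An input $P_{X|Z}$ defines a Markov chain on the graph, with transition probabilities
\begin{align}\label{eq:transition}
p(z^+|z)=\sum_{x,y:\ F(z,x,y)=z^+}p(x|z)\,W(y|x,s).
\end{align}
The set $\mathcal P_\pi$ consists of the inputs for which a single closed class remains after the edges with $p(x|z)=0$ are deleted. The stationary distribution of such an input is denoted by $\pi_{S,Q}$. A strictly positive input deletes no edge, and so it belongs to $\mathcal P_\pi$.

\section{Main result}\label{sec:main}
\begin{theorem}\label{thm:main}
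Consider a unifilar FSC and a $Q$-graph such that $(s_0,q_0)$ lies in a closed class $\mathcal C$. Then
\begin{align}\label{eq:main}
C_{\text{fb}}\leq U\triangleq\sup_{P_{X|S,Q}\in\mathcal P_\pi}I(X,S;Y|Q),
\end{align}
where the joint distribution is $\pi_{S,Q}P_{X|S,Q}W$. Moreover, there is a constant $K$, depending only on the channel and the $Q$-graph, such that for every $N$ and every causal input process,
\begin{align}\label{eq:finite}
\sum_{i=1}^N I(X_i,S_{i-1};Y_i|Y^{i-1})\leq (N+K)\,U.
\end{align}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:main} contains \cite[Theorem 2]{SPP}, which also assumes that the channel is strongly connected, the $Q$-graph is irreducible and $\mathcal C$ is aperiodic. None of these is used below. Formula \eqref{eq:multi} is not used either, although \eqref{eq:finite} bounds its right-hand side directly.
\end{remark}

\begin{remark}
The proof uses only strictly positive inputs, so the supremum may be restricted to them. For an aperiodic $\mathcal C$, this gives the version of the bound in \cite{SHP}, where the inputs must induce an irreducible aperiodic chain on $\mathcal C$.
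\end{remark}

\begin{remark}
Suppose that only a nonempty set $\mathcal X(s)$ of inputs is allowed in state $s$, as for the input-constrained erasure channel in \cite{SPP}. The proof applies verbatim if the graph is built from the allowed inputs, and if ``uniform'' and ``positive'' refer to $\mathcal X(s)$.
\end{remark}

\section{Examples}\label{sec:examples}
The examples illustrate the two additions to the original statement. The proof does not depend on them.

\subsection{The constant $K$ cannot be omitted}
Take binary alphabets, $s_i=q_i=y_i$ and $s_0=q_0=0$. Let the output equal the input in state $0$, and equal $0$ in state $1$. With $p=p(x=1|s=0)$, state $0$ has stationary probability $1/(1+p)$, so $U=\max_p H_2(p)/(1+p)\approx0.694$. A single use with a uniform input carries one bit. Hence \eqref{eq:finite} is false with $K=0$.

\subsection{A periodic channel}
Let the state alternate, $f(s,x,y)=1-s$, between two memoryless channels with capacities $C_0$ and $C_1$. For any $Q$-graph, every closed class has an even period, so \cite[Theorem 2]{SPP} does not apply. With $g(q,y)=1-q$ and $q_0=s_0$, Theorem \ref{thm:main} gives $C_{\text{fb}}\leq(C_0+C_1)/2$. Coding separately over the even and odd times attains this rate.

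\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
There are three steps: the distribution of the added letter is found, the letter is time-shared with the code, and the converse is carried out.

Let $T$ be the transition matrix \eqref{eq:transition} on $\mathcal C$ for the uniform input. Its positive entries are the edges of $\mathcal C$, so it is stochastic and irreducible. It therefore has a unique stationary distribution $u$, and $u$ is strictly positive.

\begin{lemma}[Step 1]\label{lem:letter}
There is a constant $K>0$ such that, for any two PMFs $a$ and $b$ on $\mathcal C$, some strictly positive PMF $r$ on $\mathcal C$ satisfies
\begin{align}\label{eq:poisson}
K(r-rT)=b-a.
\end{align}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:letter} (Step 1)}
The linear map $L(v)=v-vT$ takes the space of zero-sum vectors in $\mathbb R^{\mathcal C}$ into itself. It is injective on this space: if $v\neq0$ were in its kernel, then $u+\epsilon v$ would be a second stationary distribution for small $\epsilon>0$. Hence it is invertible on this space, and we can set
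\begin{align*}
r=u+\frac1K\,L^{-1}(b-a).
\end{align*}
This vector sums to one and satisfies \eqref{eq:poisson}. The entries of $L^{-1}(b-a)$ are bounded uniformly over all PMFs $a,b$, and $u$ is strictly positive. So one sufficiently large $K$ makes $r$ strictly positive for all $a,b$. $\hfill\blacksquare$

\subsection{Time sharing with an added letter (Step 2)}
Fix $N$ and a causal input process, and put $Z_i=(S_i,Q_i)$. Since $\mathcal C$ is closed, every $Z_i$ lies in $\mathcal C$. Take $r$ from Lemma \ref{lem:letter} with $a=P_{Z_0}$ and $b=P_{Z_N}$. Define $(J,Z,X,Y)$, with $Z=(S,Q)$, as follows.
\begin{itemize}
\item For each $i=1,\dots,N$, we have $J=i$ with probability $\frac1{N+K}$. Given $J=i$, the triple $(Z,X,Y)$ is distributed as $(Z_{i-1},X_i,Y_i)$.
\item We have $J=0$ with probability $\frac K{N+K}$. Given $J=0$, the triple has the PMF $r(z)\frac1{|\mathcal X|}W(y|x,s)$.
\end{itemize}
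In both cases, the first by \eqref{eq:channel},
\begin{align}\label{eq:markov}
p(y|j,z,x)=W(y|x,s).
\end{align}
Thus $(Z,X,Y)$ has the joint distribution $P_ZP_{X|Z}W$.

The case $J=0$ gives positive probability to every $(z,x)\in\mathcal C\times\mathcal X$. So $P_{X|Z}$, taken to be uniform outside $\mathcal C$, is strictly positive and belongs to $\mathcal P_\pi$.

Let $Z^+=F(Z,X,Y)$, so that $P_{Z^+}$ is obtained from $P_Z$ by one step of the chain \eqref{eq:transition} with this input. Conditioning on $J$ gives
\begin{align*}
(N+K)(P_{Z^+}-P_Z)&=\sum_{i=1}^N(P_{Z_i}-P_{Z_{i-1}})+K(rT-r)\\
&=(b-a)-(b-a)=0.
\end{align*}
Hence $P_Z$ is the stationary distribution $\pi_{S,Q}$ of the input $P_{X|Z}$, and by the definition of $U$,
\begin{align}\label{eq:feasible}
I(X,S;Y|Q)\leq U.
\end{align}

\subsection{The converse (Step 3)}
We now have
\begin{align*}
\sum_{i=1}^N I(X_i,S_{i-1};Y_i|Y^{i-1})
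&\stackrel{(a)}{\leq}\sum_{i=1}^N I(X_i,S_{i-1};Y_i|Q_{i-1})\\
&\stackrel{(b)}{\leq}(N+K)\,I(X,S;Y|Q,J)\\
&\stackrel{(c)}{\leq}(N+K)\,I(X,S;Y|Q),
\end{align*}
where
\begin{itemize}
\item[(a)] holds because $H(Y_i|Y^{i-1})\leq H(Y_i|Q_{i-1})$, while by \eqref{eq:channel} the entropy subtracted on each side is $H(Y_i|X_i,S_{i-1})$;
\item[(b)] adds the nonnegative term $K\,I(X,S;Y|Q,J=0)$ to the terms with $J=1,\dots,N$;
\item[(c)] holds because $H(Y|Q,J)\leq H(Y|Q)$, while by \eqref{eq:markov} the entropy subtracted on each side is $H(Y|X,S)$.
\end{itemize}
Together with \eqref{eq:feasible}, this proves \eqref{eq:finite}.

Finally, take a feedback code of length $N$ and rate $R$, with a uniform message and error probability $P_e$. Fano's inequality, the chain rule, \eqref{eq:channel} and \eqref{eq:finite} give, in this order,
\begin{align*}
(1-P_e)NR-1\leq I(M;Y^N)=\sum_{i=1}^N I(M;Y_i|Y^{i-1})\leq\sum_{i=1}^N I(X_i,S_{i-1};Y_i|Y^{i-1})\leq(N+K)\,U.
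\end{align*}
Dividing by $N$, and letting $N\to\infty$ and $P_e\to0$, shows that every achievable rate is at most $U$. This proves \eqref{eq:main}. $\hfill\blacksquare$

\section{Conclusions}\label{sec:conclusions}
The $Q$-graph upper bound was derived from Fano's inequality, time sharing and one linear equation. A single added letter makes the average of an arbitrary code stationary and strictly positive, at the cost of a constant number of channel uses. The only property of the $(S,Q)$-graph that is needed is that the initial node lies in a closed class.

\end{document}
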